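\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}{Fact}
\newenvironment{proof}{\noindent{\it Proof. }}{\hfill$\Box$\par\medskip}
\newcommand{\op}{\mbox{\tt (}}
\newcommand{\cl}{\mbox{\tt )}}
\newcommand{\bu}{{\bullet}}
\newcommand{\OPT}{{\rm OPT}}
\newcommand{\dep}{{\rm depth}}

\title{Encodings of Plane Graphs within $O(\log m)$ Bits of the Optimum\\
via Parenthesis Grammars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a connected plane graph with $m$ edges, taken from one of five
families: all such graphs, those without self-loops, the simple ones, the
simple triconnected ones, and the simple triangulations. Let $\OPT$ be the
logarithm of the number of $m$-edge graphs in the family. Earlier encodings
with fast adjacency, degree, and neighbor queries exceed $\OPT$ by a nearly
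linear number of bits.

In the cell-probe model, we encode every $G$ in $\OPT+O(\log m)$ bits with
constant average query time. A query takes $O(1)$ probes unless it involves
one of a few slow nodes, in which case it takes polylogarithmically many. The
slow nodes make up a vanishing fraction of the nodes and of the total degree.

On a word RAM, we obtain the same query support with $\OPT+O(m^{1-\delta})$
bits for a constant $\delta>0$, all tables included. If every query must take
$O(1)$ time, then $\OPT+O(m/\log^c m)$ bits suffice for any constant $c$.
\end{abstract}

\section{Introduction}

We study how many bits are needed to store an unlabeled plane graph $G$ so
that local queries can be answered without decoding it. The encoder may name
the $n$ nodes of $G$ by $1,\ldots,n$ in any order. If $G$ has $m$ edges and
belongs to a family $\cal F$, then some code must have about
$\OPT=\log|{\cal F}_m|$ bits,\footnote{Logarithms are binary.} where
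${\cal F}_m$ is the set of members with $m$ edges. The excess of an encoding
over $\OPT$ is its {\em redundancy}.

The early schemes have linear redundancy. Tur\'an~\cite{Turan} and Keeler and
Westbrook~\cite{KW} gave $O(m)$-bit codes without queries.
Jacobson~\cite{Jacobson} added traversal, and Munro and Raman~\cite{MR}
answered adjacency and degree queries in $O(1)$ time with $2m+8n+o(m+n)$ bits.
Chuang, Garg, He, Kao, and Lu~\cite{CGHKL} lowered this count to
$2m+(5+\frac1k)n+o(m+n)$ for any constant $k$, with better bounds for simple,
triconnected, and triangulated graphs. Later improvements of this kind
include~\cite{CLL,FFGHN}.

The leading term has since been settled. He, Kao, and Lu~\cite{HKL} reached it
without queries. Castelli Aleardi, Devillers, and Schaeffer~\cite{CDS} reached
it with $O(1)$-time queries for triangulations and triconnected graphs, and
Blelloch and Farzan~\cite{BF} for separable graphs and planar maps; see
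also~\cite{KM,Lu}. These schemes cut the graph into small parts and pay
separately for joining the parts. Their redundancy is $o(m)$ but nearly linear.

We bring the redundancy down to $O(\log m)$ bits, that is, to a constant number
of words. The result holds in the cell-probe model for every graph in the five
families of Figure~\ref{fig}. A query takes $O(1)$ probes unless it involves a
{\em slow} node, and $O(\log^{15}m)$ probes otherwise. The slow nodes account
for an $O(1/\log^{16}m)$ fraction of the nodes and of the edges. Hence a query
at a random node or edge takes $O(1)$ expected probes, and all adjacency lists
can be produced with $O(m)$ probes. The exponents have not been optimized.

On a word RAM, we achieve the same query support with redundancy
$O(m^{1-\delta})$. An ingredient of both results is a word RAM scheme with no
slow nodes and redundancy $O(m/\log^c m)$ for any constant $c$.

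\begin{figure}[t]
\begin{center}
\begin{tabular}{|l||c|c|}\hline
family & bit count in \cite{CGHKL} & $\gamma=\lim\OPT/m$\\ \hline\hline
self-loops allowed & $2m+(6+\frac1k)n$ & $\log12\approx3.58$\\ \hline
no self-loop & $2m+(5+\frac1k)n$ & $\log\frac{256}{27}\approx3.25$\\ \hline
simple & $\frac53m+(5+\frac1k)n$ & $3$\\ \hline
simple, triconnected & $2m+2n$ & $2$\\ \hline
simple, triangulated & $2m+n$ & $\frac13\log\frac{256}{27}\approx1.08$\\ \hline
\end{tabular}

\medskip
\begin{tabular}{|l||c|c|c|}\hline
scheme & redundancy & query time & model\\ \hline\hline
\cite{CDS,BF} & $o(m)$ & $O(1)$ worst case & word RAM\\ \hline
Theorem \ref{thm:worst} & $O(m/\log^cm)$ & $O(1)$ worst case & word RAM\\ \hline
Theorem \ref{thm:ram} & $O(m^{1-\delta})$ & $O(1)$ average & word RAM\\ \hline
Theorem \ref{thm:main} & $O(\log m)$ & $O(1)$ average & cell probe\\ \hline
\end{tabular}
\end{center}
\caption{The five families of connected plane graphs, with lower-order terms
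omitted, and the redundancy of the schemes. Each of the three theorems covers
all five families.}\label{fig}
\end{figure}

Navigation in a parenthesis string needs prefix sums, and constant-time prefix
sums force redundancy $m/\log^{O(1)}m$~\cite{PV}. We avoid them by renaming the
nodes. Known bijections~\cite{BeFu,FPS} turn $G$ into a tree. We cut small
subtrees off this tree and store them sorted by shape statistics, so that most
queries never leave one subtree. The difficulty is to link the subtrees to the
rest of the tree at no cost in space, and quickly enough for the average.

The closest earlier work in method is Yu's dictionary~\cite{Yu}, which has
polylogarithmic redundancy and constant expected query time. From it we take
the division into a fast part of fixed size and a slow remainder, and the use
of the rarity of atypical inputs to pay for extra bits. We also use the
spillover codes of~\cite{Pat,DPT}, searches guided by minimum excess~\cite{NS},
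wavelet trees~\cite{GGV}, and a numbering in the style of the XBW
transform~\cite{FLMM}.

Section~\ref{sec:tools} develops the tools. Section~\ref{sec:ram} gives the two
word RAM schemes, and Section~\ref{sec:main} proves the $O(\log m)$ bound.

{\it Remark.} The ideal result would have redundancy $O(\log m)$ with $O(1)$
time for every query. We neither prove nor refute it. Our graphs are connected,
and $\OPT$ counts embeddings, including the placement of parallel edges. For
the last two families the embedding is unique up to reflection and the choice
of outer face, so the results also hold for abstract graphs. Unlike
\cite{CGHKL}, we do not claim linear encoding time.

\section{New Encoding Tools}\label{sec:tools}

\subsection{Basics}

Throughout, $\cal F$ is one of the five families, $m$ is sufficiently large,
and ${\cal F}_m\neq\emptyset$. A word has $\Theta(\log m)$ bits. In the
cell-probe model, time is the number of words read, and the query algorithm may
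depend arbitrarily on $\cal F$ and $m$.

\begin{fact}[see \cite{Tutte62,Tutte63,BFSS}]\label{fact:count}
$\OPT=\gamma m\pm O(\log m)$, where $\gamma$ is given in Figure~\ref{fig}.
\end{fact}

An encoding must determine the plane graph $G$. A {\em query} asks for the
degree of a node, asks whether two nodes are adjacent, or is one step in
listing the neighbors of a node. Such a step involves both the node and the
reported neighbor. As in~\cite{CGHKL}, an encoding is {\em convenient} if every
query takes $O(1)$ time. We call it {\em almost convenient} if there is a set
of $O(n/\log^{16}m)$ slow nodes, of total degree $O(m/\log^{16}m)$, such that
\begin{itemize}
\item a query that involves no slow node takes $O(1)$ time, and
\item every other query takes $O(\log^{15}m)$ time.
\end{itemize}

\begin{fact}[see \cite{FKS,FW}]\label{fact:dict}
A set of $j$ one-word keys can be stored in $O(j)$ words with $O(1)$-time
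look-up. If $j=\log^{O(1)}m$, predecessor search also takes $O(1)$ time.
\end{fact}

A {\em code} for a finite nonempty set $X$ is an injection of $X$ into
$\{0,\ldots,Z-1\}$, with codewords written in binary. Its {\em waste} is
$\log(Z/|X|)$. A codeword is {\em open} if we hold its leading bits and know
the address of the others, which are consecutive in memory. The next lemma is a
form of the techniques in~\cite{Pat,DPT,Yu}. Let $R=m^3$.

\begin{lemma}\label{lem:code}
Let $X_1,\ldots,X_j$ have codes with wastes $\omega_1,\ldots,\omega_j$.
\begin{enumerate}
\item Their disjoint union has a code with waste at most
$\max_i\omega_i+O(1/R)$. Reading $O(\log j+\log m)$ bits of an open codeword
reveals the set $X_i$ and opens the codeword in $X_i$.
\item Their product has a code with waste at most $\sum_i\omega_i+O(j/R)$.
Reading $O(\log m)$ bits of an open codeword opens any one component.
\end{enumerate}
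If $j\le m$, both operations take $O(1)$ time on a word RAM with a table of
$O(jm^\epsilon)$ words, for any constant $\epsilon>0$.
\end{lemma}
\begin{proof}
Let $Z_i$ be the range of the $i$-th code.

Statement 1. Let $Z=\sum Z_i$. Take the largest $b\ge0$ with $2^b\le Z/(jR)$,
or $b=0$ if there is none. Round each $Z_i$ up to a multiple of $2^b$ and place
the ranges side by side. The total is at most $Z(1+1/R)$. The last $b$ bits of
a codeword are unchanged, and the other $O(\log(jR))$ bits give $i$ and the
leading bits. On a word RAM, $i$ is found in a trie of degree $m^\epsilon$.

Statement 2. Remove from the $i$-th codeword the least number of trailing bits
that leaves a range of at most $2R$. The rounding costs a factor of at most
$1+1/R$. Concatenate the removed bits. Merge consecutive leading parts into
digits whose ranges lie in $[R^2,2R^3)$, except for a smaller last digit.

Process the digits with a carry $y<Y$, where initially $Y=1$. For a digit $x<X$
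other than the last, choose $b$ so that $Q=\lfloor2^b/Y\rfloor$ lies in
$[R,2R)$. Write $y+Y\cdot(x\bmod Q)$ in a field of $b$ bits, and carry
$\lfloor x/Q\rfloor<\lceil X/Q\rceil$. This costs a factor of at most
$(1+1/R)(1+2/R)$. The last digit and the last carry form the leading part of
the codeword. Each digit is recovered from its own field and the next one.
\end{proof}

For example, a bit string of known length and weight is determined by the
weight of its first half and by its two halves. Recursion with
Lemma~\ref{lem:code} codes such strings of length $s\le m^{O(1)}$ with waste
$O(s/R)$. Access, rank, and select each take one descent of $O(\log s)$ steps.
We call this the {\em halving code}.

\subsection{Parenthesis Grammars}

A {\em parenthesis grammar} is a context-free grammar with terminals $\op$,
$\cl$, and $\bu$. Its nonterminals are called {\em types}, and the start type
occurs on no right-hand side. In each production, the $\bu$'s are paired, and
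the $\cl$'s are partitioned into {\em groups}, each declared {\em real} or
{\em dummy}. A {\em tree} is a derivation tree, with one {\em vertex} for each
production used. A tree $\tau$ has $|\tau|$ vertices and $e(\tau)$ pairs of
$\bu$'s, called its {\em edges}. Its {\em string} is the derived terminal
string.

The {\em level} along a string rises by one at $\op$ and falls by one at $\cl$.
The {\em excess} of a string is its last level minus its first. Its {\em depth}
is its first level minus its lowest.

Suppose that the string of a tree $T$ of the start type is balanced. A
{\em slot} is a matching pair of parentheses. It is owned by the group of its
$\cl$, and each $\bu$ belongs to the innermost slot around it. We say that $T$
{\em represents} $G$ if the real groups are the nodes of $G$ and the pairs of
$\bu$'s are the edges of $G$, each joining the owners of its two slots. Thus a
node owns $O(1)$ slots, and they all end in the same vertex of $T$.

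We impose four conditions on the types other than the start type.
\begin{itemize}
\item[(A1)] Every type has a tree and derives strings containing every type.
Some production contains at least two occurrences of types. Also,
$|\tau|=O(e(\tau)+1)$.
\item[(A2)] All trees of one type have the same excess.
\item[(A3)] The depth of trees is unbounded.
\end{itemize}
The fourth condition needs the Drmota--Lalley--Woods theorem, which we state in
probabilistic form.

\begin{fact}[see {\cite[Section VII.6]{FS}}]\label{fact:dlw}
Assume {\rm(A1)}. The series $Y_a(x)=\sum_\tau x^{e(\tau)}$, summed over the
trees of type $a$, have a common radius of convergence $z$ and are finite at
$z$. The laws $P_a(\tau)=z^{e(\tau)}/Y_a(z)$ form a multitype branching process
whose mean matrix $M$ is irreducible with spectral radius $1$. Moreover,
$P_a(|\tau|>s)=\Theta(s^{-1/2})$.
\end{fact}

Let $\pi$ and $u$ be positive vectors with $\pi M=\pi$, $Mu=u$, and
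$\sum\pi_a=1$. The {\em spine} is the Markov chain that moves from type $a$ by
choosing a production and a child in it. A child of type $b$ is chosen with
$u_b/u_a$ times the probability of the production. The {\em displacement} of
this step is the first level of the child minus the first level of the parent.
\begin{itemize}
\item[(A4)] The stationary mean displacement of the spine is zero.
\end{itemize}
A grammar satisfying (A1)--(A4) is {\em admissible}.

\subsection{Grammars for Plane Graphs}

Let $d\in\{1,2,3\}$. A {\em $d$-branching mobile} is a plane tree with black
and white nodes, where black nodes may carry dangling half-edges called
{\em buds}. Every other half-edge has an integer weight, positive at a white
node and nonpositive at a black one. Each edge has total weight $d-2$, and each
white node has total weight $d$. At each black node, the total weight plus the
degree, buds included, is $d$. Note that no two white nodes are adjacent.

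\begin{fact}[see {\cite[Sections 3 and 4]{BeFu}}]\label{fact:mobile}
The plane graphs with girth $d$ and outer face of length $d$ are in bijection
with the $d$-branching mobiles. Inner faces correspond to black nodes of the
same degree. The graph is recovered as follows. Walk counterclockwise around
the mobile, and insert a {\em stem} upon each arrival at a black node from a
white one. Join each bud to the next available stem. Join the $d$ unmatched
buds to a new point, erase the white nodes with their edges, and take the dual.
The unmatched buds give the outer cycle.
\end{fact}

A quadrangulation of the sphere or of a hexagon is {\em irreducible} if every
4-cycle bounds a face.

\begin{fact}[see \cite{FPS}]\label{fact:binary}
The node--face incidence graph of a simple triconnected plane graph is an
irreducible quadrangulation. Every irreducible quadrangulation of a hexagon is
obtained as follows from a plane tree whose nodes have degree three, counting
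dangling half-edges called stems. Walk counterclockwise around the tree.
Whenever a stem is followed by three sides of full edges, attach it to the far
end of the third side, so that it becomes a full edge. Then attach the
remaining stems to the hexagon so that all inner faces are quadrangles.
\end{fact}

\begin{lemma}\label{lem:grammar}
Each family has an admissible grammar with $\log(1/z)\le\gamma$ such that every
$G\in{\cal F}_m$ is represented by a tree with $m$ edges. This tree also
determines the embedding of $G$.
\end{lemma}
\begin{proof}
{\it Case} 1: the first three families, for which we take $d=1,2,3$,
respectively. Surround $G$ by a cycle of length $d$ through one of its outer
nodes and $d-1$ new nodes, and take the mobile of the result. Walk around the
mobile from an unmatched bud. Write $\op$ for a bud, $\sigma=\bu\,\cl\,\bu$ for
a stem, and $\bu$ for each side of a black--black edge. The two $\bu$'s of a
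stem or of an edge are paired. Finish with $d$ copies of $\cl$.

Before the white nodes are erased, the faces of the figure in
Fact~\ref{fact:mobile} are exactly the slots. A corner of a white node lies in
the slot closed by the next stem. Hence erasing a white node merges the slots
of its stems, and we make their $\cl$'s a real group. Each final $\cl$ is a
group by itself, which is dummy if it stands for a new node. Each pair of
$\bu$'s lies on the two sides of an edge dual to an edge of $G$. So the string
represents $G$.

At a black node, each bud and each edge to a child contributes an {\em item} to
the string. Let $S_j$ stand for a sequence of items of total excess $j$. The
weight conditions give the following items, where the excess of an edge item is
one plus the weight of the edge at the black parent.
\begin{center}
\begin{tabular}{c|c|c|c}
$d$ & excess $1$ & excess $0$ & excess $-1$\\ \hline
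1 & $\op$, \ $\bu S_1\bu$ & $\bu S_0\bu$ & $\sigma$\\
2 & $\op$, \ $\bu S_1\bu$ & $\sigma S_2\sigma$ & $\sigma$\\
3 & $\op$, \ $\sigma S_2\sigma S_2\sigma$, \ $\sigma S_3\sigma$ &
$\sigma S_2\sigma$ & $\sigma$
\end{tabular}
\end{center}
The $\cl$'s of one item form one group. Let $U$, $H$, $D$ stand for any item of
excess $1$, $0$, $-1$, substituted in place. The sequences are generated
unambiguously by
\begin{align*}
S_j&\to Q^-US_{j-1}\quad(1\le j\le d),&
S_0&\to\varepsilon\mid HS_0\mid UQ^+DS_0\mid DQ^-US_0,\\
Q^+&\to\varepsilon\mid HQ^+\mid UQ^+DQ^+,&
Q^-&\to\varepsilon\mid HQ^-\mid DQ^-UQ^-.
\end{align*}
The start productions are $\op\,S_{d-1}\,\cl^d$, one for each choice of the
real final group. A tree of the start type with $m$ edges amounts to a mobile
with a marked bud and such a choice. There are $O(m|{\cal F}_{m+d}|)$ of these,
so $\log(1/z)\le\gamma$.

Conditions (A1) and (A2) are read off the productions, and the sequences
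$\sigma^i\op^i$ give (A3). For (A4), locate each substring by the mean of its
first and last levels. By (A2), this changes the total displacement of a path
by $O(1)$. Cut the spine at the steps that enter an item. Between two cuts, the
spine chooses a sequence of items with a prescribed total, and one occurrence
of a type in it. The probability of the choice is a product over the items.
Apart from the $\bu$'s, every item is a palindrome. Hence reversing the
sequence preserves the probability and negates the displacement.

{\it Case} 2: triangulations. We use the mobile of $G$ itself with $d=3$. Every
black node has degree three, so all its items have excess $1$. This leaves one
type, with
\[A\to\op\ \mid\ \sigma AA\sigma AA\sigma .\]
The start production is $\op AA$ followed by three real $\cl$'s, with three
pairs of $\bu$'s placed before them to form the outer triangle. Here
$Y=1+x^3Y^4$, so $z^3=27/256$. The four children are equally likely on the
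spine and have displacements $-1,0,0,1$. A chain of first children gives (A3).

{\it Case} 3: triconnected graphs. In the incidence graph, color the nodes of
$G$ black and the faces white. The edges of $G$ are the black diagonals of the
quadrangles. Delete one edge at the white node of the outer face. Since $G$ and
its dual are simple, the two merged quadrangles form a hexagon, and
Fact~\ref{fact:binary} applies.

Walk around the resulting tree from a stem that is attached to the hexagon,
after writing one $\op$. For each side of a full edge write $\cl$, in the group
of the node reached. The groups of white nodes are dummy. For a stem write
\[\op\,\bu\,\cl\,\op\,\bu\,\op\ \mbox{ at a black node},\qquad
\bu\,\op\,\op\,\bu\ \mbox{ at a white node},\]
where the $\cl$ in the first string joins the group of that node.

Suppose that a stem at $v$ closes the quadrangle $v,x_1,x_2,x_3$. The two
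unmatched $\op$'s of the stem match the $\cl$'s of the sides that reach $x_1$
and $x_2$. The $\cl$ that reaches $x_3$ survives and serves for the new full
edge. By induction on the closures, the two $\bu$'s of the stem belong to $v$
and $x_2$ if $v$ is black, and to $x_3$ and $x_1$ if $v$ is white. Thus they
form the black diagonal.

A stem attached to the hexagon is followed by $i\le2$ sides before the next
such stem. Its quadrangle advances by $2-i$ nodes along the hexagon, and
exactly $2-i$ of its $\op$'s stay unmatched. So the same description holds if
the unmatched $\op$'s stand for the successive nodes of the hexagon. There are
seven of them, and the first and last stand for the same node. We close them by
seven $\cl$'s grouped accordingly. Among these we place two pairs of $\bu$'s
for the edges of $G$ in the two merged quadrangles.

The types are black and white. Each is rewritten as $\cl XX'$, where each of
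$X$ and $X'$ is either the stem string of its color or the other type followed
by $\cl$. All $\cl$'s of such a production form one group. A start production
describes the first node with its first stem, and the hexagon. Here
$Y=(x+Y)^2$, so $z=1/4$. Both types have excess $3$. The displacements are $-1$
and $1$ with equal probability, and a chain of first children gives (A3).
\end{proof}

Choose a start production uniformly and its subtrees by the laws $P_a$. Then
every tree with $m$ edges has probability $\Theta(z^m)$. By
Fact~\ref{fact:count} and Lemma~\ref{lem:grammar},
\begin{equation}\label{eq:total}
\mbox{there are $O(z^{-m})$ such trees, and }\ m\log(1/z)\le\OPT+O(\log m).
\end{equation}
From now on, $T$ denotes a tree of the start type with $m$ edges. It has
$N=\Theta(m)$ vertices.

\subsection{Encoding Trees}

Let $k$ bound the number of children of a vertex. Put
$L=\lceil\log^{40}m\rceil$ and $\ell=kL+1$. A vertex is {\em upper} if the
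subtree of one of its children has more than $L$ vertices. The upper vertices
of $T$ form a subtree containing the root. The subtrees hanging from it are the
{\em bushes}. A bush has at most $\ell$ vertices, and it is {\em large} if it
has more than $L$. The {\em trunk} is obtained by contracting each bush to a
leaf.

A {\em piece} of a tree is a subtree from which at most one smaller subtree has
been removed, leaving a {\em hole}. Its string consists of one or two
{\em runs}. A piece with $s$ vertices is {\em split} at the lowest vertex $v$
whose subtree within the piece has more than $s/2$ vertices. If there is a
hole, only the vertices on the path to the hole are considered. The {\em parts}
are the nonempty pieces above $v$ and below its children.

We decompose $T$ by splitting the trunk repeatedly, counting each bush as one
vertex. The hole of a trunk piece then always stands for an upper vertex. When
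a piece is a single bush, we split it at its root and continue inside it,
counting all vertices.

The {\em floor} of a run is the set of its $\bu$'s at its lowest level. In a
balanced string, these are exactly the $\bu$'s whose slot has no parenthesis in
the run. They all belong to the innermost slot around the run, its {\em floor
slot}. The {\em outline} of a piece records
\begin{itemize}
\item whether it is a large bush, another bush, a proper piece of a bush, or
none of these;
\item the types at its root and at its hole;
\item the excess, the depth, and the size of the floor of each run;
\item for each pair of runs, possibly equal, the number of edges that join
their floors.
\end{itemize}
The {\em label} of a piece adds its numbers of vertices, trunk vertices, edges,
and real groups. For a bush or a piece of a bush, it also adds $\Delta$, the
largest floor size among the pieces in its decomposition, itself included. We
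sometimes extend the labels of trunk pieces by further additive counters. The
{\em rule} of a piece consists of the production at $v$, the position of the
hole, and the labels of the parts.

\begin{lemma}\label{lem:split}\
\begin{enumerate}
\item The decomposition of a piece with $s$ vertices has height $O(\log s)$.
Only $O(N/x)$ pieces of $T$ have more than $x\ge1$ trunk vertices.
\item The rule of a piece determines its label, and its outline depends on the
parts only through their outlines. The pieces with a given rule correspond
bijectively to the tuples of pieces with the part labels in the rule.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement 1. A part with more than half of the vertices has no hole, and all
parts of a piece without a hole have at most half. Apart from the step into a
bush, the size therefore halves every two splits. Since incomparable pieces are
disjoint, $O(N/y)$ trunk pieces have size in $(y,2y]$. Sum over $y=2^ix$.

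Statement 2. Each run is a concatenation of runs of the parts and symbols of
$v$. Its floor is the union of the floors of those constituents that reach its
lowest level. This gives the outline, and the rest of the label is immediate.
For the bijection, we must check that $v$ remains the splitting vertex and that
upper vertices remain upper when parts are replaced. The former depends only on
the sizes of the parts. The latter asks that $v$ have an upper child or a large
bush as a child, which the outlines record. Likewise, the condition on the root
of a bush depends only on sizes.
\end{proof}

A symbol is addressed by the downward path in the decomposition to the split at
its vertex, together with its place in the production.

\begin{lemma}\label{lem:descent}
Let $C$ be a piece of a tree that represents a graph. Each task below can be
done by reading the rules on $O(1)$ downward paths in the decomposition of $C$.
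For the first two tasks, only the outlines of the parts off these paths are
needed.
\begin{enumerate}
\item Within a run, find the mate of a parenthesis, or convert between an
unmatched parenthesis and its rank among the unmatched ones of its kind. For a
$\bu$, find a parenthesis of its slot in the run, or report that it is on the
floor.
\item Let two slots be given by their parentheses in $C$ and by the runs whose
floor slots they are. Count the $\bu$'s of the first slot in a given run, find
the $i$-th of them, and decide whether an edge of $C$ joins the two slots.
\item Convert between a real group and its rank among the real groups of $C$,
ordered by the decomposition.
\end{enumerate}
\end{lemma}
\begin{proof}
Reading the rules on some paths cuts the runs of $C$ into single symbols and
runs of the parts off the paths. The outlines give the level at every cut and
the lowest level between consecutive cuts.

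Statement 1. Each search asks for the first or last place beyond a given point
where a given level is reached. We identify the run that contains this place
and descend into it.

Statement 2. Read the paths to the given parentheses. A remaining run contains
none of them. It holds $\bu$'s of a given slot only if it lies inside the slot
and its lowest level is the level of the slot, and then these $\bu$'s form its
floor. So the outlines give all the counts. Selecting a $\bu$ takes one more
descent.

Statement 3. Descend by the numbers of real groups.
\end{proof}

A node owns $O(1)$ slots, and the two $\bu$'s of an edge lie in one vertex.
Hence, for $C=T$, every query reduces to $O(1)$ of these tasks.

\begin{lemma}\label{lem:piece}
Fix constants $c$ and $\epsilon>0$. For each label with at most $\log^cm$
vertices, the pieces with this label have a code with waste $O(m^{-2})$. On an
open codeword, the tasks of Lemma~\ref{lem:descent} take $O(1)$ time, using
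tables of $O(m^\epsilon)$ bits in total.
\end{lemma}
\begin{proof}
A rule has $O(\log\log m)$ bits. Combine
$\lfloor\frac12\log_{k+1}\log m\rfloor$ successive rounds of splits into a
compound rule. It has at most $\sqrt{\log m}$ parts and $o(\log m)$ bits, and
the compound decomposition has height $O(1)$. By Lemma~\ref{lem:split}, the
pieces with a given label form a union over compound rules of products. Apply
Lemma~\ref{lem:code} recursively. The waste is $(\log m)^{O(1)}/R$, and there
are $m^{o(1)}$ compound rules to tabulate. A task reads $O(1)$ compound rules.
Its next move and its answer are functions of $o(\log m)$ bits, so they can be
tabulated too.
\end{proof}

\subsection{Typical Trees}

\begin{lemma}\label{lem:tails}
For every type $a$ and all $s,j\ge1$, the following hold under $P_a$.
\begin{enumerate}
\item The probability that $|\tau|\le s$ and $\dep(\tau)>s^{0.3}$ is
$O(\exp(-\Omega(s^{0.05})))$.
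\item The probability that $|\tau|\le s$ and $\tau$ has $j$ $\bu$'s at one
level, with no lower level between them, is $O(s)\exp(-\Omega(j))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement 1. Consider a property of the path from the root to a vertex and of
the subtrees beside it. By the definition of the spine, the expected number of
vertices in generation $i$ with the property is within a constant factor of its
probability for $i$ steps of the spine. Here the side subtrees are independent
with laws $P_b$.

Let $h=\lceil s^{0.55}\rceil$. By (A1) and Fact~\ref{fact:dlw}, from any type a
constant number of spine steps produce a side subtree with more than $s$
vertices with probability $\Omega(s^{-1/2})$. So the probability that
$|\tau|\le s$ and generation $h$ is nonempty is
$O(\exp(-\Omega(h/\sqrt s)))$.

Otherwise, by (A2), depth above $s^{0.3}$ requires a vertex in a generation
below $h$ with total displacement at most $-s^{0.3}+O(1)$. The spine is a
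finite irreducible chain. By (A4), its total displacement is a martingale with
bounded steps plus a bounded term. Azuma's inequality bounds the expected
number of such vertices by $O(h)\exp(-\Omega(s^{0.6}/h))$.

Statement 2. Let $K$ bound the length of a production. Each $\bu$ comes at most
$K$ symbols after the beginning or the end of the string of some subtree. Hence,
between the first and last of the $j$ $\bu$'s, either $\Omega(j)-O(1)$ subtrees
begin or that many end at a level at most $K$ above the $\bu$'s. We treat
beginnings; for ends, generate the tree from right to left.

By (A1)--(A3), each type $b$ has a fixed tree $\delta_b$ whose string falls
more than $K$ below both of its ends. Let $B$ bound their sizes. Generate
$\tau$ in preorder, and fix the first $\bu$ in one of $O(s)$ ways. Among the
later subtrees that begin at such a level, test every $B$-th one for being the
tree $\delta_b$ of its type. A test is decided before the next one starts, and
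it succeeds with conditional probability $\Omega(1)$. A success takes the
string below the level of the $\bu$'s within $B$ vertices. So
$\Omega(j)-O(1)$ consecutive tests must fail.
\end{proof}

We write $|\lambda|$ and $\dep(\lambda)$ for the size and depth recorded in a
bush label $\lambda$. Call $\lambda$ {\em ordinary} if
$\dep(\lambda)\le\ell^{0.3}$ and $\Delta\le\log m$. Draw a type from $\pi$ and
then a tree of that type. Let $f_\lambda$ be the expected number of children of
its root that carry bushes with label $\lambda$, counted only when the root is
upper.

There is a second formula for $f_\lambda$. Let $\phi_\lambda(\tau)=0$ if the
root of $\tau$ is upper. Otherwise, let $\phi_\lambda(\tau)$ be the indicator
that $\tau$, viewed as a bush, has label $\lambda$, minus the number of subtrees
of children of the root for which this holds. Since $\pi M=\pi$,
\begin{equation}\label{eq:f}
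f_\lambda=\sum_a\pi_aE_a\phi_\lambda .
\end{equation}
The number of bushes of $T$ with label $\lambda$ is the sum of $\phi_\lambda$
over all subtrees of $T$.

Let $\Lambda=\log^{O(1)}m$ be the number of bush labels, and put
$\xi=1/(\Lambda\ell L)$. The {\em quota} of an ordinary label is
$q_\lambda=\max\{0,\lfloor(f_\lambda-\xi)N\rfloor\}$. Other labels have quota
$0$. The tree $T$ is {\em typical} if it has at least $q_\lambda$ bushes with
each label $\lambda$.

\begin{lemma}\label{lem:rare}
For some constant $c_0$, at most $z^{-m}\exp(-m/\log^{c_0}m)$ trees with $m$
edges are atypical.
\end{lemma}
\begin{proof}
Fix $N=\Theta(m)$ and $\lambda$, and generate a random tree in preorder. Let
$\eta$ be a small constant times $\xi$. Let $\nu$ be the vector of type counts
among the first $N$ vertices. If the tree has exactly $N$ vertices, then $\nu$
also counts their children, up to $O(1)$. By Azuma's inequality, the child
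counts are $\nu M\pm\eta N$ except with probability $\exp(-\Omega(\eta^2N))$.
The eigenvalue $1$ of $M$ is simple, so $\nu=N\pi\pm O(\eta N)$.

The value of $\phi_\lambda$ on the subtree of the $t$-th vertex is bounded and
is determined by steps $t,\ldots,t+\ell-1$. Its mean given the earlier steps is
$E_a\phi_\lambda$, where $a$ is the type of that vertex. Apply Azuma's
inequality to each residue class of $t$ modulo $\ell$. Except with probability
$O(\ell)\exp(-\Omega(\eta^2N/\ell))$, the sum of these values is
$\sum_a\nu_aE_a\phi_\lambda\pm\eta N$. By (\ref{eq:f}), this is at least
$(f_\lambda-\xi)N$. Sum the failure probabilities over $N$ and $\lambda$, and
recall that each tree with $m$ edges has probability $\Theta(z^m)$.
\end{proof}

Let $T$ be typical and represent $G$. Suppose that $q_\lambda$ bushes with each
label $\lambda$ have been {\em selected}. A node is {\em fast} if some selected
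bush contains both parentheses of each of its slots. All other nodes are slow.
Every edge at a fast node lies in the bush of that node. Hence a query that
involves only fast nodes can be answered from their bushes, and fast nodes in
different bushes are not adjacent.

\begin{lemma}\label{lem:slow}
The slow nodes have total degree $O(m/\log^{18}m)$, and there are
$O(n/\log^{16}m)$ of them.
\end{lemma}
\begin{proof}
We first show that, with both sums over ordinary labels,
\begin{equation}\label{eq:mass}
\sum f_\lambda|\lambda|\ge1-O(L^{-1/2}),\qquad
\sum f_\lambda(\dep(\lambda)+1)=O(L^{-1/2}).
\end{equation}
By (\ref{eq:f}), the sum of $f_\lambda|\lambda|$ over all labels is the
probability that the root is not upper. This is $1-O(L^{-1/2})$ by
Fact~\ref{fact:dlw}. A bush $\tau$ of type $b$ contributes at most $P_b(\tau)$
to $f_\lambda$. By Lemma~\ref{lem:tails}, the labels that are not ordinary
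therefore contribute $o(L^{-1/2})$. This proves the first bound.

If $|\tau|\le L$, then its parent is upper only because of a sibling, so $\tau$
contributes $O(L^{-1/2})P_b(\tau)$. The depth has finite mean under $P_b$: by
Lemma~\ref{lem:tails} and Fact~\ref{fact:dlw}, the trees with size in $(s/2,s]$
contribute $O(s^{0.3}s^{-1/2})$ to it. The large bushes have total frequency at
most $1/L$, and the ordinary ones have depth at most $\ell^{0.3}$. This proves
the second bound.

By (\ref{eq:mass}) and the choice of $\xi$, only $O(NL^{-1/2})$ vertices lie
outside the selected bushes. Each of them holds $O(1)$ $\bu$'s. A selected bush
with label $\lambda$ has $O(\dep(\lambda)+1)$ unmatched parentheses by (A2).
So it meets $O(\dep(\lambda)+1)$ slots of slow nodes, and these numbers sum to
$O(NL^{-1/2})$.

Consider one slot and one selected bush. The paths to the parentheses of the
slot leave $O(\log\ell)$ parts, in which the slot has only floor $\bu$'s. Hence
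it has $O((\Delta+1)\log\ell)=O(\log^2m)$ $\bu$'s in the bush. The slow nodes
thus have total degree $O(NL^{-1/2}\log^2m)=O(m/\log^{18}m)$, which also bounds
their number. Finally, the fast nodes have degree $O(\log^2m)$ and total degree
$\Omega(m)$, so $n=\Omega(m/\log^2m)$.
\end{proof}

\section{Schemes on the Word RAM}\label{sec:ram}

In this section and the next, $T$ represents the input graph $G$ as in
Lemma~\ref{lem:grammar}. Every encoding begins with $O(\log m)$ bits that give
$m$, $N$, and the scheme in use. Bit counts in this section include all tables.

\subsection{Constant Time for Every Query}

\begin{lemma}\label{lem:cache}
Fix a constant $c$ and a bush label $\lambda$. Let $\cal T$ be the set of trees
that agree with $T$ in their numbers of edges, vertices, and bushes with label
$\lambda$. Then $G$ has a convenient encoding of
$\log|{\cal T}|+O(m/\log^cm)$ bits.
\end{lemma}
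\begin{proof}
Extend the labels by the number of bushes with label $\lambda$. Split the trunk
until every piece has at most $\log^{c+1}m$ trunk vertices. Regard each vertex
at which a split was made as one more piece, stored explicitly, with at most
$k+1$ runs. There are $p=O(m/\log^{c+1}m)$ pieces, each of polylogarithmic size.

Store each piece by the code of Lemma~\ref{lem:piece}. Replacing the pieces by
others with the same labels yields distinct members of $\cal T$. So the
codewords have $\log|{\cal T}|+O(p)$ bits in total. We add $O(p)$ words for the
labels, the addresses, the way the pieces fit together, and the following
structures from Fact~\ref{fact:dict}.
\begin{itemize}
\item The nodes are named piece by piece. For each interval of about
$\log^{c+1}m$ names, a predecessor structure finds the piece of a name.
\item Two runs are {\em linked} if a parenthesis in one matches a parenthesis in
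the other. Links do not cross, so there are $O(p)$ of them,
as in~\cite{Jacobson}. The parentheses of a link are consecutive among the
unmatched ones of either run. Each run has a predecessor structure on the first
ranks of its links.
\item Each run stores its floor slot, identified by the address of its $\cl$.
A dictionary gives for each such slot the list of runs in which it has a
nonempty floor, and the total size of these floors.
\item A dictionary holds the pairs of slots joined by an edge whose $\bu$'s are
both on floors. Each piece contributes $O(1)$ pairs.
\end{itemize}
With Lemma~\ref{lem:piece}, these structures give the mate of any parenthesis
and the slot of any $\bu$ in $O(1)$ time.

{\it Case} 1: degree and neighbor queries. The $\bu$'s of a slot lie in the at
most two runs that contain its parentheses and on the listed floors. We count
or enumerate them there. The partner of each $\bu$ gives a slot and hence a
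neighbor.

{\it Case} 2: adjacency queries. An edge between two slots either lies in one of
the at most four pieces that contain their parentheses, or has both $\bu$'s on
floors. We examine these pieces and the last dictionary.
\end{proof}

\begin{theorem}\label{thm:worst}
For every constant $c$, every $G\in{\cal F}_m$ has a convenient encoding of
$\OPT+O(m/\log^cm)$ bits. If $T$ is atypical, then $G$ has a convenient
encoding of at most $\OPT$ bits.
\end{theorem}
\begin{proof}
The first claim follows from Lemma~\ref{lem:cache} and (\ref{eq:total}). For
the second, let $\lambda$ be a label whose quota $T$ misses. Then all members
of $\cal T$ are atypical. Apply Lemma~\ref{lem:rare} and take $c=c_0+1$.
\end{proof}

\subsection{Polynomially Small Redundancy}

\begin{theorem}\label{thm:ram}
There is a constant $\delta>0$ such that every $G\in{\cal F}_m$ has an almost
convenient encoding of $\OPT+O(m^{1-\delta})$ bits on a word RAM.
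\end{theorem}
\begin{proof}
By Theorem~\ref{thm:worst}, we may assume that $T$ is typical. Let
$S=\lceil m^\beta\rceil$ for a small constant $\beta>0$. Extend the labels by
the number of real groups in upper vertices. The pieces with more than $S$
trunk vertices are {\em explicit}. We store their rules, with pointers in both
directions between them and their parts. This takes $O(m/S)$ words.

The remaining trunk pieces, down to the bushes, have $(S\ell)^{O(1)}$ possible
labels and rules. For small $\beta$, this is at most $\sqrt m$. We number the
pieces with each label, handling the labels in decreasing order of size. The
parts of explicit pieces come first. The others are grouped by the rule of
their parent and their position in it, and each group follows the numbering of
the parents. We store
\begin{itemize}
\item the frequency of each rule and the offset of each group;
\item for each label other than a bush label, the string of the rules of its
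pieces, in order;
\item for each bush label, the array of its bushes, in order.
\end{itemize}
Moving from a piece to a part takes one access and one rank operation on a
string. Moving to the parent takes a binary search among the offsets and one
select operation.

Any strings with these frequencies and any bushes with these labels form a
tree with $m$ edges. The tree determines the numbering, so distinct choices
give distinct trees. By (\ref{eq:total}), the logarithm of the number of
choices is at most $\OPT+O(\log m)$.

Store each string as a wavelet tree~\cite{GGV}. That is, fix a balanced binary
tree on its alphabet, and keep at each inner node a bit string that routes the
letters to the two children. The numbers of possible bit strings multiply to
the number of strings with the given frequencies. Cut the bit strings into
blocks of $S$ bits with explicit prefix counts and addresses, and use the
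halving code in each block. Cut each array into blocks of $S$ bushes, coded by
Lemmas~\ref{lem:piece} and~\ref{lem:code}(2). The tables have
$S^{O(1)}m^\epsilon$ bits, and the total redundancy is $O(m^{1-\beta/2})$.

Name the nodes of the bushes by label, array index, and rank within the bush.
The nodes of upper vertices come last. Select the first $q_\lambda$ bushes of
each array. A predecessor search among the $\Lambda$ labels and a division open
the bush of a name in $O(1)$ time. We can then test whether the node is fast,
and answer in $O(1)$ time a query that involves only fast nodes. For any other
query, we climb from the bushes to the root to find the addresses of the nodes,
and apply Lemma~\ref{lem:descent} to $T$. This makes $O(\log m)$ moves of
$O(\log^3m)$ time each. Lemma~\ref{lem:slow} completes the proof.
\end{proof}

\section{A More Compact Scheme}\label{sec:main}

We now work in the cell-probe model and remove the explicit pieces and the
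frequency tables. Let $T$ be typical.

The trunk must be able to rank its bushes by label. It could carry one counter
for each label, but reading all these counters would be too slow for the
average. We therefore rank in two stages. The trunk counts the bushes only by
outline, and a second structure ranks the labels within each outline. This
works because an outline does not record the size of a bush. The number of
outlines of ordinary labels is
\[J=O(\ell^{0.3}\log^2m)=O(\log^{14}m),\]
which is much smaller than the reciprocal of the fraction of slow nodes.

Call a bush ordinary if its label is. Order the bushes by the decomposition of
the trunk, and select the first $q_\lambda$ with each label $\lambda$. The
encoding has two main parts.

{\it The fast part.} It holds the selected bushes, sorted by label, in one
product code of Lemma~\ref{lem:code}. Their nodes receive the first names, by
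label, index, and rank within the bush. The quotas, and hence the whole layout
of this part, depend only on $m$ and $N$.

{\it The slow part.} It holds a reduced trunk and one list for each of the $J$
outlines.

The {\em reduced trunk} is the trunk with each ordinary bush replaced by its
outline and every other bush kept whole. The {\em reduced label} of one of its
pieces consists of
\begin{itemize}
\item its outline and its number of trunk vertices;
\item its numbers of edges and of real groups outside ordinary bushes;
\item its number of ordinary bushes with each of the $J$ outlines.
\end{itemize}
The proof of Lemma~\ref{lem:split}(2) applies to reduced labels. So the pieces
with a given reduced label form a union over rules of products, and we code
them recursively by Lemma~\ref{lem:code}. An ordinary bush has nothing left to
code. Any other bush is coded by a union over its possible labels of the codes
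of Lemma~\ref{lem:piece}. A rule has $O(J\log m)$ bits, so one step of a
descent takes $O(J)$ probes.

The {\em list} of an outline $\mu$ consists of the labels of the ordinary
bushes with outline $\mu$, in order, and of the unselected ones among these
bushes. Fix a balanced binary tree on the ordinary labels with outline $\mu$.
Each of its nodes has a sublist. The {\em summary} of a sublist gives its
number of bushes, their total number of edges, and the number of real groups in
the unselected ones.

At a leaf $\lambda$, a sublist with $i\ge q_\lambda$ bushes is a tuple of
$i-q_\lambda$ unselected bushes, which we code as a product. At an inner node,
the sublists with a given summary form a union over the summaries of the two
children. Each term is the product of the two sets of sublists and the set of
bit strings that interleave them. We use Lemma~\ref{lem:code} and the halving
code. Access, rank, and select on the labels of a list then take
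$O(\log m\log\log m)$ probes, and so does opening an unselected bush.

Finally, consider all choices of a reduced label for the whole trunk and of $J$
summaries such that the numbers of bushes agree and the edges total $m$. The
slow part is coded by the union, over these choices, of the product of the
$J+1$ codes. Opening any of the $J+1$ codewords takes $O(J)$ probes. The
remaining names go first to the nodes outside ordinary bushes, by their rank in
the reduced trunk. They then go to the nodes of unselected ordinary bushes, by
outline, label, index, and rank.

\begin{lemma}\label{lem:space}
The two parts have $\OPT+O(\log m)$ bits in total.
\end{lemma}
\begin{proof}
Let $X$ and $X'$ be the sets coded by the fast and slow parts. Take any member
of $X\times X'$. Its lists assign labels to the ordinary leaves of its reduced
trunk. We fill the first $q_\lambda$ leaves with label $\lambda$ from the fast
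part, and the others from the lists. This gives a tree with $m$ edges.

Outlines record which bushes are large, so the trunk of this tree is the one we
started from. Hence the tree determines the member of $X\times X'$. By
(\ref{eq:total}), $\log|X|+\log|X'|\le\OPT+O(\log m)$.

Every object is assembled from $O(m)$ codewords of Lemma~\ref{lem:piece}, by
$O(m\log m)$ unions and factors of products. By induction on the construction,
each part has waste $O(m\cdot m^{-2}+m\log m/R)=o(1)$. Rounding the two
codewords to whole bits costs two more bits.
\end{proof}

\begin{lemma}\label{lem:time}
A query that involves only fast nodes takes $O(1)$ probes. Every other query
takes $O(\log^{15}m)$ probes.
\end{lemma}
\begin{proof}
{\it Case} 1: only fast nodes are involved. From $m$, $N$, and a name in the
fast part, we compute the label, index, and rank without a probe. We open the
bush by Lemma~\ref{lem:code}(2). By Lemma~\ref{lem:piece}, $O(1)$ probes test
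whether the node is fast and answer the query.

{\it Case} 2: a slow node is involved. We first convert names to addresses. A
name outside the ordinary bushes is found by a descent in the reduced trunk.
Any other name gives a label $\lambda$ and an index, either directly or by a
descent along the summaries. A select operation in the list of the outline
$\mu$ of $\lambda$ gives the rank of the bush among the ordinary bushes with
outline $\mu$. A descent by the counter for $\mu$ then finds its leaf in the
trunk.

We next perform the first two tasks of Lemma~\ref{lem:descent} on $T$. They
need only outlines off their paths, and the reduced labels supply these. When a
path reaches an ordinary bush, the counters passed on the way give its rank
among those with its outline. Access and rank in the list give its label and
index. We open the bush in the fast part or in the list, and continue inside
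it. The same steps convert an address back to a name.

There are $O(1)$ descents in the trunk, each with $O(\log m)$ steps of $O(J)$
probes, and $O(1)$ operations on lists. The total is
$O(J\log m)=O(\log^{15}m)$.
\end{proof}

We can now state our main result.

\begin{theorem}\label{thm:main}
Let $\cal F$ be the family of connected plane graphs, or its subfamily of
graphs without self-loops, of simple graphs, of simple triconnected graphs, or
of simple triangulations. In the cell-probe model, every $G\in{\cal F}_m$ has
an almost convenient encoding of $\log|{\cal F}_m|+O(\log m)$ bits.
\end{theorem}
\begin{proof}
If $T$ is atypical, use Theorem~\ref{thm:worst}. Otherwise, use
Lemmas~\ref{lem:space}, \ref{lem:time}, and~\ref{lem:slow}.
\end{proof}

{\it Remark.} A random cyclic shift of the names costs $O(\log m)$ more bits.
It makes each fixed name slow with probability $O(1/\log^{16}m)$. A degree or
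adjacency query on names chosen independently of the shift then takes $O(1)$
expected probes, for every $G$.

\end{document}
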